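\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\cl}{cl}

\title{Frankl's Conjecture for Product Measures\\ of Bias at Least Two Thirds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the $p$-biased form of Frankl's union-closed sets conjecture for every $p\geq 2/3$. In any union-closed family with a nonempty member, the sets containing some one element carry at least a fraction $p$ of the $p$-biased measure of the family. The constant is best possible, and only power sets attain it. Frankl's conjecture is the case $p=1/2$ of this statement, which is false for $p<1/2$. The bias may vary from element to element. It follows that the unweighted conjecture holds for every family obtained from an arbitrary union-closed family by substituting, for each element, a family of at least three sets that satisfies the conjecture. The proof couples two random generating sets and yields an entropy inequality that is tight for power sets. The range $1/2\leq p<2/3$, including the original conjecture, remains open.
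\end{abstract}

\section{Introduction}
A nonempty finite family $\F$ of finite sets is union-closed (UC) if it contains the union of any two of its members. Write $U(\F)$ for the union of all its members and $\F_i$ for the subfamily of sets that contain $i$. Frankl's conjecture asserts that every UC family $\F\neq\{\emptyset\}$ has an element $i$ with $|\F_i|\geq|\F|/2$. Power sets show that $1/2$ cannot be replaced by a larger constant. Bruhn and Schaudt \cite{Survey} survey the problem.

One line of work obtains the exact constant for special families. Poonen \cite{Poonen} characterizes the Frankl-Complete (FC) families, whose presence in a UC family forces one of their elements to be in half the sets. Morris \cite{Morris} classifies them on five elements. Pulaj \cite{Pulaj} turns Poonen's Theorem into a cutting-plane algorithm and finds over a hundred new examples, and Pulaj and Wood \cite{PulajWood} extend these computations. Such local configurations underlie the proof of the conjecture for $|U(\F)|\leq 12$ by Vu\v{c}kovi\'c and \v{Z}ivkovi\'c \cite{12case}. By a different method, Karpas \cite{Karpas} settles the case of families that contain at least half of all subsets of their ground set.

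A second line of work treats all families, but with a smaller constant. Gilmer \cite{Gilmer} obtains the constant $0.01$ by estimating the entropy of the union of two independent random members of $\F$. Alweiss, Huang and Sellke \cite{AHS}, Chase and Lovett \cite{ChaseLovett}, Pebody \cite{Pebody} and Sawin \cite{Sawin} raise it to $(3-\sqrt5)/2\approx0.38197$. Sawin also introduces dependent samples. These give further small improvements in Yu \cite{Yu}, Cambie \cite{Cambie}, Liu \cite{Liu}, Costa and Sadhu \cite{CostaSadhu}, and Jiang \cite{Jiang}, who reports $0.38288525$. Independent samples cannot give a sharp bound, because their union loses entropy even when $\F$ is a power set.

In this paper we obtain the exact constant for all families, under a different measure. Let $[n]=\{1,\dots,n\}$. For $p=(p_1,\dots,p_n)\in(0,1)^n$ and $A\subseteq[n]$ put
\[
\mu_p(A)=\prod_{i\in A}p_i\prod_{i\notin A}(1-p_i),
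\]
and let the measure of a family be the sum of the measures of its members. In the power set $\Pw([n])$ the sets containing $i$ have measure $p_i$, so the sharp biased form of Frankl's conjecture is the following.

\begin{conj}\label{conj}
Let $\F$ be a UC family with $U(\F)=[n]$, $n\geq1$, and let $p_1,\dots,p_n\in[1/2,1)$. Then $\mu_p(\F_i)\geq p_i\,\mu_p(\F)$ for some $i\in[n]$.
\end{conj}

When all $p_i$ equal $1/2$ this is Frankl's conjecture. For any common value below $1/2$ the family $\{\emptyset,\{1,2\}\}$ violates the inequality. Two earlier papers study these measures. Zargar \cite{Zargar} proves the weaker bound $\mu_p(\F_i)\geq\mu_p(\F)/2$ when each $p_i/(1-p_i)$ equals $k_i/m_i$ for integers $k_i\geq5$ and $1\leq m_i\leq\sqrt{k_i}$, which forces $p_i\geq5/7$. For the common bias $2/3$ he obtains the constant $0.469$, and he asks for which other biases $1/2$ can be reached. Gendler \cite{Gendler} extends the theorem of Karpas to product measures, showing that $\mu_p(\F_i)\geq(1-p_i)\mu_p(\F)$ for some $i$ whenever $\mu_p(\F)\geq1-\min_jp_j$. He also gives a logarithmic bound for general families. Other weighted versions are discussed in the polymath project of Gowers \cite{Gowers}, and Wang \cite{Wang} shows that one of them fails for every positive constant. To our knowledge, the sharp constant was not known for any product measure. Our contributions are as follows.

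\begin{itemize}
\item We prove Conjecture~\ref{conj} whenever all $p_i\geq2/3$ (Theorem~\ref{main}). The inequality is strict for some $i$ unless $\F$ is a power set. It remains valid when $\mu_p$ is multiplied by any increasing weight function.
\item We prove an entropy inequality for all UC families and all biases that holds with equality for power sets (Theorem~\ref{valid}).
\item We deduce the unweighted conjecture for substitutions into an arbitrary UC family (Corollary~\ref{subst}). In particular it holds if the ground set splits into blocks of size at least two, and membership in the family depends only on which blocks a set meets.
\end{itemize}

We do not prove Frankl's conjecture itself, and we do not improve the constant for the uniform measure.

The proof replaces a random member of $\F$ by a random generating set of its complement. The law of this set is a product measure times a decreasing function. We then compare its entropy with that of the intersection of two such sets. The first set is exposed one element at a time. The second starts independently of the first and follows it for one sweep of Glauber dynamics. The entropy comparison comes from Gilmer \cite{Gilmer}, and the use of dependent samples from Sawin \cite{Sawin}. Generating sets are implicit in the disjoint intervals of Reimer's proof of his average set size theorem \cite{Reimer}. Glauber dynamics is a standard tool; see Levin and Peres \cite{LevinPeres}. We use no result of these works, and the numerical estimates, which are collected in the Appendix, can be checked with a calculator.

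\section{Random Generating Sets}\label{sec:gen}
A function $w:\F\to(0,\infty)$ is an \emph{increasing weight} if $w(A)\leq w(B)$ for all members $A\subseteq B$ of $\F$. In this section and the next we fix a UC family $\F$ with $\emptyset\in\F$ and $U(\F)=[n]$, an increasing weight $w$, and arbitrary $p_1,\dots,p_n\in(0,1)$. Put
\[
q_i=1-p_i,\qquad t_i=q_i/p_i,\qquad \gamma_i=\ln(1/q_i),\qquad \gamma(J)=\sum_{j\in J}\gamma_j\quad(J\subseteq[n]).
\]
We write $H$ for Shannon entropy and $h(x)=-x\ln x-(1-x)\ln(1-x)$, with natural logarithms throughout.

Call a set \emph{closed} if its complement in $[n]$ belongs to $\F$. Both $\emptyset$ and $[n]$ are closed, and so is every intersection of closed sets. Hence each $S\subseteq[n]$ lies in a smallest closed set $\cl(S)$. Let $\mathbf C$ be the random closed set with
\[
\Prob(\mathbf C=C)=\frac1\Xi\,w([n]\setminus C)\prod_{i\in C}t_i ,
\]
where $\Xi$ is the normalizing constant. The complement of $\mathbf C$ takes each value $A\in\F$ with probability proportional to $w(A)\mu_p(A)$. Our aim is therefore to find $i$ with $\Prob(i\in\mathbf C)\leq q_i$.

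\begin{definition}
For $S\subseteq[n]$, the set of \emph{redundant} elements is
\[
R(S)=\Big\{j\in[n]\ :\ j\in\cl\big((S\cap[j-1])\cup(\cl(S)\setminus[j])\big)\Big\},
\]
where $[0]=\emptyset$. The \emph{energy} of $S$ is
\[
V(S)=\gamma(R(S))-\ln w([n]\setminus\cl(S)).
\]
\end{definition}

\begin{prop}\label{basic}
The following hold.
\begin{enumerate}
\item $R(\emptyset)=\emptyset$, and $\cl(S)\setminus S\subseteq R(S)\subseteq\cl(S)$ for every $S$.
\item If $S\subseteq S'$, then $R(S)\subseteq R(S')$ and
\begin{equation}\label{mono}
V(S')-V(S)\geq\gamma\big(R(S')\setminus R(S)\big)\geq0 .
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Write $S^{(j)}=(S\cap[j-1])\cup(\cl(S)\setminus[j])$. Since $S^{(j)}\subseteq\cl(S)$, we have $R(S)\subseteq\cl(S)$, and in particular $R(\emptyset)=\emptyset$. If $j\in\cl(S)\setminus S$, then $S\subseteq S^{(j)}$, so $j\in R(S)$. This proves the first statement. Both $S^{(j)}$ and $\cl(S)$ grow with $S$. Hence $R(S)$ grows and $w([n]\setminus\cl(S))$ does not increase, which proves the second.
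\end{proof}

We now thin $\mathbf C$ to a random generating set. Put $C_0=\mathbf C$. For $j=1,\dots,n$, obtain $C_j$ from $C_{j-1}$ as follows. If $j\in\cl(C_{j-1}\setminus\{j\})$, toss an independent coin, and delete $j$ with probability $p_j$ or keep it with probability $q_j$. Otherwise change nothing. No step changes the closure. In particular a coin is tossed only at elements of $\mathbf C$, and $\mathbf S:=C_n$ satisfies $\cl(\mathbf S)=\mathbf C$. Define
\[
m_j=\Prob(j\in\mathbf S),\qquad a_j=\Prob(j\in R(\mathbf S)).
\]

\begin{prop}\label{law}
The law of $\mathbf S$ is
\[
\pi(S)=\frac1\Xi\,e^{-V(S)}\prod_{i\in S}t_i\qquad(S\subseteq[n]).
\]
Furthermore, for every $j\in[n]$,
\begin{equation}\label{freq}
\Prob(j\in\mathbf C)=m_j+p_ja_j\qquad\text{and}\qquad q_ja_j\leq m_j .
\end{equation}
\end{prop}
\begin{proof}
Fix $S$ and put $C=\cl(S)$. We have $\mathbf S=S$ if and only if $\mathbf C=C$ and
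\[
C_j=(S\cap[j])\cup(C\setminus[j])
\]
for all $j$. Suppose this equation holds for $j-1$. Then $C_{j-1}\setminus\{j\}=S^{(j)}$, so a coin is tossed at step $j$ exactly when $j\in R(S)$. If $j\notin R(S)$, then $S$ and $C$ agree at $j$ by Proposition~\ref{basic}, and the equation holds for $j$. If $j\in R(S)$, it holds for $j$ with probability $q_j$ when $j\in S$, and with probability $p_j$ when $j\notin S$. Since $R(S)\setminus S=C\setminus S$ and $t_jp_j=q_j$, we obtain
\begin{align*}
\Prob(\mathbf S=S)&=\frac{w([n]\setminus C)}{\Xi}\prod_{j\in C}t_j\prod_{j\in R(S)\cap S}q_j\prod_{j\in C\setminus S}p_j\\
&=\frac{w([n]\setminus C)}{\Xi}\prod_{j\in S}t_j\prod_{j\in R(S)}q_j=\pi(S).
\end{align*}
We have also shown that a coin is tossed at step $j$ with probability $a_j$. Whether it is tossed is decided before the toss. Hence $\Prob(j\in\mathbf C\setminus\mathbf S)=p_ja_j$ and $\Prob(j\in\mathbf S\cap R(\mathbf S))=q_ja_j$, which gives \eqref{freq}.
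\end{proof}

Note that $\pi$ is positive on all of $\Pw([n])$. For $q\in(0,1)$ define
\[
\phi_q(x)=h(x)+x\ln\frac q{1-q},\qquad\text{so that}\qquad\phi_q'(x)=\ln\frac{q(1-x)}{(1-q)x}.
\]
The function $\phi_q$ increases on $(0,q]$, and $\phi_q'(q)=0$. The conditional probability under $\pi$ that $i$ is present, given all other elements, is
\[
r_i(S)=\frac{\pi(S\cup\{i\})}{\pi(S\cup\{i\})+\pi(S\setminus\{i\})}.
\]

\begin{cor}\label{cond}
For all $S$ and $i$ we have $0<r_i(S)\leq q_i$ and
\[
V(S\cup\{i\})-V(S\setminus\{i\})=\phi_{q_i}'(r_i(S)).
\]
\end{cor}
\begin{proof}
Let $\Delta$ denote the left-hand side and put $r=r_i(S)$. Proposition~\ref{law} gives $r/(1-r)=t_ie^{-\Delta}$, which is the stated identity. By \eqref{mono} we have $\Delta\geq0$, so $r\leq q_i$.
\end{proof}

The next statement is the Gibbs variational principle for $\pi$.

\begin{prop}\label{gibbs}
Every random subset $T$ of $[n]$ satisfies
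\[
H(T)+\sum_{i=1}^n\Prob(i\in T)\ln t_i-\E V(T)\leq\ln\Xi ,
\]
with equality if $T$ has law $\pi$.
\end{prop}
\begin{proof}
The right-hand side minus the left-hand side is the relative entropy of the law of $T$ with respect to $\pi$.
\end{proof}

\subsection{A Coupling of Two Generating Sets}
Let $\xi_1,\dots,\xi_n$ be independent and uniform on $[0,1]$, and let $Y^0$ have law $\pi$ and be independent of them. We build a set $X$ and sets $Y^1,\dots,Y^n$ in $n$ steps. At step $i$ the sets $X\cap[i-1]$ and $Y^{i-1}$ are known, and we do the following.
\begin{enumerate}
\item Let $\sigma_i$ be the conditional probability under $\pi$ that a set contains $i$, given that it agrees with $X$ on $[i-1]$. Put $i$ in $X$ if and only if $\xi_i<\sigma_i$.
\item Let $\rho_i=r_i(Y^{i-1})$. Put $Y^i=Y^{i-1}\cup\{i\}$ if $\xi_i<\rho_i$, and $Y^i=Y^{i-1}\setminus\{i\}$ otherwise.
\end{enumerate}

\begin{prop}\label{coupling}
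Each of $X,Y^0,\dots,Y^n$ has law $\pi$, and $X$ is independent of $Y^0$. The variables $\sigma_i$ and $\rho_i$ take values in $(0,q_i]$, and both have mean $m_i$.
\end{prop}
\begin{proof}
The set $X$ is drawn from the successive conditional laws of $\pi$ and depends only on $\xi_1,\dots,\xi_n$. Since $\xi_i$ is independent of $Y^{i-1}$, step $i$ resamples one element of $Y^{i-1}$ from its conditional law, and this preserves $\pi$. Hence $\E\sigma_i=\Prob(i\in X)=m_i$ and $\E\rho_i=\Prob(i\in Y^i)=m_i$. Finally, $\rho_i$ is a value of $r_i$, and $\sigma_i$ is an average of such values. By Corollary~\ref{cond} both lie in $(0,q_i]$.
\end{proof}

\section{A Valid Inequality for Union-Closed Families}\label{sec:valid}
We apply Proposition~\ref{gibbs} to $X\cap Y^n$. Passing from $X$ to this intersection lowers the energy, because $Y^0$ is independent of $X$ and so the two sets tend to have different redundant elements. There are two losses to set against this gain. The intersection may miss elements of $X$, and the sweep may create new redundant elements. The following function accounts for both.

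\begin{definition}
For $q\in(0,1)$ and $s,r\in(0,q]$, the \emph{loss} is
\[
L_q(s,r)=\phi_q(s)-\phi_q(\min\{s,r\})+r(1-r)\,\phi_q'(r).
\]
\end{definition}

\begin{thrm}\label{valid}
For every UC family $\F\ni\emptyset$ with $U(\F)=[n]$, every increasing weight, and all $p_1,\dots,p_n\in(0,1)$,
\begin{equation}\label{master}
\sum_{i=1}^n\gamma_i\,a_i(1-a_i)\ \leq\ \sum_{i=1}^n\E\,L_{q_i}(\sigma_i,\rho_i).
\end{equation}
\end{thrm}
\begin{proof}
Write $\phi_i=\phi_{q_i}$ and $T=X\cap Y^n$. The chain rule gives $H(X)=\sum_i\E h(\sigma_i)$. By the equality case of Proposition~\ref{gibbs},
\[
\ln\Xi=\sum_i\E\phi_i(\sigma_i)-\E V(X).
\]
Element $i$ is not changed after step $i$, so $i\in T$ if and only if $\xi_i<\min\{\sigma_i,\rho_i\}$. The pair $(X\cap[i-1],Y^{i-1})$ is independent of $\xi_i$, and it determines $\sigma_i$, $\rho_i$ and $T\cap[i-1]$. Since further conditioning does not increase entropy, the chain rule gives $H(T)\geq\sum_i\E h(\min\{\sigma_i,\rho_i\})$. Proposition~\ref{gibbs} now yields
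\[
\ln\Xi\geq\sum_i\E\phi_i(\min\{\sigma_i,\rho_i\})-\E V(T).
\]
Comparing the two displays, we obtain
\begin{equation}\label{step1}
\E\big[V(X)-V(T)\big]\leq\sum_i\E\big[\phi_i(\sigma_i)-\phi_i(\min\{\sigma_i,\rho_i\})\big].
\end{equation}

Next we bound the left-hand side from below. As $T\subseteq X$ and $R(T)\subseteq R(Y^n)$, inequality \eqref{mono} gives
\[
V(X)-V(T)\geq\gamma\big(R(X)\setminus R(Y^n)\big).
\]
An element of $R(Y^n)\setminus R(Y^0)$ lies in $R(Y^i)\setminus R(Y^{i-1})$ for some $i$. Therefore
\begin{equation}\label{step2}
V(X)-V(T)\geq\gamma\big(R(X)\setminus R(Y^0)\big)-\sum_i\gamma\big(R(Y^i)\setminus R(Y^{i-1})\big).
\end{equation}
The sets $X$ and $Y^0$ are independent with law $\pi$, so
\begin{equation}\label{step3}
\E\,\gamma\big(R(X)\setminus R(Y^0)\big)=\sum_j\gamma_j\,a_j(1-a_j).
\end{equation}

It remains to estimate the last sum in \eqref{step2}. Its $i$th term vanishes unless step $i$ adds the element $i$, that is, unless $i\notin Y^{i-1}$ and $\xi_i<\rho_i$. In that case \eqref{mono} and Corollary~\ref{cond} bound the term by
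\[
V(Y^i)-V(Y^{i-1})=\phi_i'(\rho_i).
\]
Condition on $Y^{i-1}\setminus\{i\}$, which determines $\rho_i$. Since $Y^{i-1}$ has law $\pi$ and is independent of $\xi_i$, step $i$ adds $i$ with conditional probability $(1-\rho_i)\rho_i$. Hence
\begin{equation}\label{step4}
\E\,\gamma\big(R(Y^i)\setminus R(Y^{i-1})\big)\leq\E\big[\rho_i(1-\rho_i)\phi_i'(\rho_i)\big].
\end{equation}
Combining \eqref{step1}--\eqref{step4} gives \eqref{master}.
\end{proof}

If $\F=\Pw([n])$ and $w$ is constant, then $a_i=0$ and $\sigma_i=\rho_i=q_i$. Both sides of \eqref{master} vanish, so the inequality loses nothing on the extremal example.

\section{Frankl's Conjecture for Biased Measures}\label{sec:main}
We show that if $q_i\leq1/3$ and $\Prob(i\in\mathbf C)\geq q_i$, then the $i$th term on the left of \eqref{master} is at least the $i$th term on the right. We assume nothing about the joint law of $\sigma_i$ and $\rho_i$ beyond Proposition~\ref{coupling}. First we reduce to $q_i=1/3$.

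\begin{prop}\label{scale}
For fixed $u,v\in(0,1]$, the quantity $L_q(qu,qv)/q$ is a nondecreasing function of $q\in(0,1)$.
\end{prop}
\begin{proof}
Put $D_q(x)=\phi_q'(qx)=\ln\dfrac{1-qx}{(1-q)x}$ for $x\in(0,1]$. Then
\[
\frac{L_q(qu,qv)}q=\int_{\min\{u,v\}}^uD_q(x)\,dx+v(1-qv)D_q(v).
\]
The integral is nondecreasing in $q$, because
\[
\frac{\partial}{\partial q}D_q(x)=\frac{1-x}{(1-q)(1-qx)}\geq0 .
\]
For the second term we have
\[
\frac{\partial}{\partial q}\big[(1-qv)D_q(v)\big]=\frac{1-v}{1-q}-vD_q(v).
\]
This is nonnegative, since $\ln y\leq y-1$ gives $D_q(v)\leq\dfrac{1-v}{(1-q)v}$.
\end{proof}

At $q=1/3$ we bound the loss by three linear functions. The proof is in the Appendix.

\begin{prop}\label{cuts}
For all $s,r\in(0,1/3]$ we have
\begin{align}
L_{1/3}(s,r)&\leq1.235\,(1/3-r),\label{cut1}\\
L_{1/3}(s,r)&\leq1/3+0.235\,s-r,\label{cut2}\\
L_{1/3}(s,r)&\leq0.304+0.342\,s-0.904\,r.\label{cut3}
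\end{align}
\end{prop}

\begin{prop}\label{one}
Let $0<q\leq1/3$. Let $\sigma$ and $\rho$ be random variables with values in $(0,q]$ and common mean $m<q$. Suppose the number $a$ satisfies $qa\leq m$ and $m+(1-q)a\geq q$. Then
\[
\E L_q(\sigma,\rho)<\ln(1/q)\,a(1-a).
\]
\end{prop}
\begin{proof}
Put $t=q/(1-q)\leq1/2$ and $b=1-m/q\in(0,1)$. The hypotheses on $a$ say that
\[
tb\leq a\leq1-b .
\]
Thus $b\leq1/(1+t)=1-q$, and so $tb\leq\min\{b/2,1/3\}$. Both $a$ and $1-a$ are at least $tb$, which gives $a(1-a)\geq tb(1-tb)$. The quantity $\ln(1/q)/(1-q)$ is the average of $1/x$ over $[q,1]$, so it decreases in $q$. Therefore
\begin{equation}\label{gain}
\frac{\ln(1/q)\,a(1-a)}q\geq\frac{\ln(1/q)}{1-q}\,b(1-tb)\geq g(b),
\end{equation}
where
\[
g(b)=\frac{3\ln3}2\;b\,\max\Big\{1-\frac b2,\ \frac23\Big\}.
\]

On the other hand, the variables $\sigma/(3q)$ and $\rho/(3q)$ take values in $(0,1/3]$ and have mean $(1-b)/3$. Propositions~\ref{scale} and~\ref{cuts} give
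\begin{equation}\label{loss}
\frac{\E L_q(\sigma,\rho)}q\leq3\,\E L_{1/3}\Big(\frac\sigma{3q},\frac\rho{3q}\Big)\leq\min\{\ell_1(b),\ell_2(b),\ell_3(b)\},
\end{equation}
where
\[
\ell_1(b)=1.235\,b,\qquad\ell_2(b)=0.235+0.765\,b,\qquad\ell_3(b)=0.35+0.562\,b .
\]
For $0<b\leq1/2$ we have $g(b)\geq\frac98(\ln3)\,b>1.2359\,b>\ell_1(b)$. For larger $b$ we use the following values.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$b$ & $1/2$ & $0.57$ & $2/3$ & $1$\\ \hline
$g(b)$ exceeds & $0.6179$ & $0.6716$ & $0.7324$ & $1.0986$\\ \hline
$\ell_2(b)$ is at most & $0.6175$ & $0.6711$ & & \\ \hline
$\ell_3(b)$ is at most & & $0.6704$ & $0.7247$ & $0.9120$\\ \hline
\end{tabular}
\end{center}
The function $g$ is concave on $[0,2/3]$ and linear on $[2/3,1]$. Hence $g>\ell_2$ on $[1/2,0.57]$ and $g>\ell_3$ on $[0.57,1]$. The result follows from \eqref{gain} and \eqref{loss}.
\end{proof}

\subsection{The Main Theorem}

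\begin{thrm}\label{main}
Let $\F$ be a UC family with $U(\F)=[n]$, $n\geq1$. Let $w$ be an increasing weight on $\F$, and let $p_1,\dots,p_n\in[2/3,1)$. Then there exists $i\in[n]$ such that
\begin{equation}\label{result}
\sum_{A\in\F_i}w(A)\mu_p(A)\ \geq\ p_i\sum_{A\in\F}w(A)\mu_p(A).
\end{equation}
The inequality is strict for some $i$, unless $\F=\Pw([n])$ and $w$ is constant.
\end{thrm}
\begin{proof}
If $\emptyset\notin\F$, add it with weight $\min_{A\in\F}w(A)$. This leaves the left-hand side of \eqref{result} unchanged and strictly increases the right-hand side. So we may assume $\emptyset\in\F$ and use the notation of Section~\ref{sec:gen}.

Suppose that the left-hand side of \eqref{result} is at most the right-hand side for every $i$. We must show that $\F=\Pw([n])$ and that $w$ is constant, in which case \eqref{result} is an equality. The supposition says that $\Prob(i\in\mathbf C)\geq q_i$ for every $i$. By \eqref{freq},
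\[
m_i+p_ia_i\geq q_i\qquad\text{and}\qquad q_ia_i\leq m_i .
\]
By Proposition~\ref{coupling} we have $m_i\leq q_i$. If $m_i<q_i$, then Proposition~\ref{one} gives
\[
\E L_{q_i}(\sigma_i,\rho_i)<\gamma_ia_i(1-a_i).
\]
If $m_i=q_i$, then $\sigma_i=\rho_i=q_i$ almost surely, so
\[
\E L_{q_i}(\sigma_i,\rho_i)=0\leq\gamma_ia_i(1-a_i).
\]
Theorem~\ref{valid} therefore forces $m_i=q_i$ and $a_i\in\{0,1\}$ for every $i$.

Since $\pi(\emptyset)>0$ and $R(\emptyset)=\emptyset$, we have $a_i<1$, and hence $a_i=0$. As $\pi$ is positive everywhere, $R(S)=\emptyset$ for all $S$. By Proposition~\ref{basic} every set is then closed, so $\F=\Pw([n])$. Likewise $\rho_i=q_i$ almost surely implies $r_i(S)=q_i$ for all $S$. By Corollary~\ref{cond} the energy $V$ is constant, and so is $w$.
\end{proof}

The equality case is the biased analogue of a conjecture of Poonen \cite{Poonen}. That conjecture says that a UC family which distinguishes its elements, and is not a power set, has an element in strictly more than half of its sets.

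The following form of the theorem answers the question of Zargar \cite{Zargar} for all biases $p\geq2/3$, with the optimal constant in place of $1/2$.

\begin{cor}
Let $\F\neq\{\emptyset\}$ be a UC family and let $\lambda\geq2$. Suppose $W:\F\to(0,\infty)$ satisfies $W(B)\geq\lambda^{|B\setminus A|}W(A)$ for all members $A\subseteq B$; for instance, $W(A)=\lambda^{|A|}$. Then some element $i$ satisfies
\[
\sum_{A\in\F_i}W(A)\geq\frac\lambda{\lambda+1}\sum_{A\in\F}W(A).
\]
\end{cor}
\begin{proof}
Apply Theorem~\ref{main} with $p_i=\lambda/(\lambda+1)$ and $w(A)=\lambda^{-|A|}W(A)$.
\end{proof}

The sharp bound also iterates.

\begin{cor}
Let $\F$ be a UC family with $U(\F)=[n]$, and let $p_1,\dots,p_n\in[2/3,1)$. For each $k\leq n$ there is a $k$-set $K\subseteq[n]$ such that
\[
\mu_p(\{A\in\F:K\subseteq A\})\geq\mu_p(\F)\prod_{i\in K}p_i .
\]
\end{cor}
\begin{proof}
The empty set works for $k=0$. Given a suitable $K\neq[n]$, the family $\{A\setminus K:K\subseteq A\in\F\}$ is UC with ground set $[n]\setminus K$. Add to $K$ the element that Theorem~\ref{main} provides for this family.
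\end{proof}

\section{Substitution and Unweighted Families}\label{sec:subst}
Theorem~\ref{main} also gives new cases of the original conjecture. Let $\F$ be a UC family with $U(\F)=[n]$, $n\geq1$. Let $\G^1,\dots,\G^n$ be UC families on pairwise disjoint ground sets, each containing $\emptyset$. Their \emph{substitution} into $\F$ is the UC family
\[
\F[\G^1,\dots,\G^n]=\Big\{B_1\cup\dots\cup B_n\ :\ B_i\in\G^i\text{ for all }i,\ \ \{i:B_i\neq\emptyset\}\in\F\Big\}.
\]

\begin{cor}\label{subst}
Suppose $|\G^i|\geq3$ for all $i$, and let $\Hh=\F[\G^1,\dots,\G^n]$. Then there exists $i\in[n]$ such that
\[
\frac{|\Hh_x|}{|\Hh|}\geq\frac{|\G^i_x|}{|\G^i|}\qquad\text{for every }x\in U(\G^i).
\]
In particular, if every $\G^i$ satisfies Frankl's conjecture, then so does $\Hh$.
\end{cor}
\begin{proof}
Put $p_i=1-1/|\G^i|\geq2/3$. Choose $B_1\cup\dots\cup B_n\in\Hh$ uniformly at random and let $A=\{i:B_i\neq\emptyset\}$. A given value $A\in\F$ arises from $\prod_{i\in A}(|\G^i|-1)$ members of $\Hh$, and this number is proportional to $\mu_p(A)$. By Theorem~\ref{main}, some $i$ has $\Prob(B_i\neq\emptyset)\geq p_i$. Given that $B_i$ is nonempty, it is uniform on $\G^i\setminus\{\emptyset\}$. Hence for $x\in U(\G^i)$,
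\[
\frac{|\Hh_x|}{|\Hh|}=\Prob(B_i\neq\emptyset)\,\frac{|\G^i_x|}{|\G^i|-1}\geq\frac{|\G^i_x|}{|\G^i|}.\qedhere
\]
\end{proof}

The outer family $\F$ is arbitrary, and need not be known to satisfy the conjecture. The inner families may, for example, be any of the FC-families listed by Pulaj \cite{Pulaj}, with the empty set included. The family $\Hh$ need not contain them, and it has no small nonempty sets if $\F$ has none. The bound $|\G^i|\geq3$ is the last step before the full problem: with $|\G^i|=2$ for all $i$, the corollary would be Frankl's conjecture for $\F$.

\begin{cor}\label{blocks}
Let $\Hh\neq\{\emptyset\}$ be a UC family whose ground set is partitioned into blocks of size at least two. Suppose that whether a subset of $U(\Hh)$ belongs to $\Hh$ depends only on which blocks it meets. Then $\Hh$ satisfies Frankl's conjecture.
\end{cor}
\begin{proof}
The sets of blocks met by members of $\Hh$ form a UC family $\F$, and $\Hh$ is the substitution into $\F$ of the power sets of the blocks.
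\end{proof}

The computation in the proof of Corollary~\ref{subst} can be read in both directions. It shows that Conjecture~\ref{conj} for the common bias $1-2^{-k}$ is equivalent to Frankl's conjecture for such families with blocks of size $k$. The case $k=1$ is the full conjecture, and Corollary~\ref{blocks} settles every other $k$.

\section*{Conclusion}
We have proved the biased form of Frankl's conjecture, with the sharp constant and the equality case, for all biases at least $2/3$. The proof rests on inequality \eqref{master}, which holds for every bias and is tight for power sets. The following problems remain.
\begin{itemize}
\item Conjecture~\ref{conj} is open for biases below $2/3$. By continuity, a proof for a sequence of common biases tending to $1/2$ would imply Frankl's conjecture.
\item Our estimate of the right-hand side of \eqref{master} stops almost exactly at $2/3$, since Proposition~\ref{one} is false for $q=0.34$. Take $b=0.55$ and $a=qb/(1-q)$. Let $(\sigma,\rho)$ approach $(q(1-b)/b,\,0)$ with probability $b$ and $(0,q)$ with probability $1-b$, keeping both means equal to $q(1-b)$. The expected loss tends to $0.2236\ldots$, whereas $\ln(1/q)\,a(1-a)=0.2190\ldots$. In this example $\sigma$ is large exactly when $\rho$ is small. To lower the threshold by this method, one needs further information about the coupling, such as a bound on this negative dependence.
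\end{itemize}

\begin{thebibliography}{99}
\bibitem{AHS} R. Alweiss, B. Huang and M. Sellke. Improved lower bound for Frankl's union-closed sets conjecture. arXiv:2211.11731, 2022.
\bibitem{Survey} H. Bruhn and O. Schaudt. The journey of the union-closed sets conjecture. \emph{Graphs Combin.}, 31:2043--2074, 2015.
\bibitem{Cambie} S. Cambie. Better bounds for the union-closed sets conjecture using the entropy approach. arXiv:2212.12500, 2022.
\bibitem{ChaseLovett} Z. Chase and S. Lovett. Approximate union closed conjecture. arXiv:2211.11689, 2022.
\bibitem{CostaSadhu} S. Costa and A. Sadhu. Beyond Liu's 0.382709 threshold for the union-closed sets conjecture. arXiv:2610.02295, 2026.
\bibitem{Gendler} G. Gendler. Partial results for union-closed conjectures on the weighted cube. arXiv:2504.13347, 2025.
\bibitem{Gilmer} J. Gilmer. A constant lower bound for the union-closed sets conjecture. arXiv:2211.09055, 2022.
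\bibitem{Gowers} T. Gowers. FUNC1: strengthenings, variants, potential counterexamples. \emph{Gowers's Weblog}, January 2016.
\bibitem{Jiang} Y. Jiang. Entropy bounds and global couplings for union-closed families. arXiv:2609.08291, 2026.
\bibitem{Karpas} I. Karpas. Two results on union-closed families. arXiv:1708.01434, 2017.
\bibitem{LevinPeres} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}. Second edition, American Mathematical Society, 2017.
\bibitem{Liu} J. Liu. Improving the lower bound for the union-closed sets conjecture via conditionally IID coupling. arXiv:2306.08824, 2023.
\bibitem{Morris} R. Morris. FC-families and improved bounds for Frankl's conjecture. \emph{European J. Combin.}, 27:269--282, 2006.
\bibitem{Pebody} L. Pebody. Extension of a method of Gilmer. arXiv:2211.13139, 2022.
\bibitem{Poonen} B. Poonen. Union-closed families. \emph{J. Combin. Theory Ser. A}, 59:253--268, 1992.
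\bibitem{Pulaj} J. Pulaj. Cutting planes for families implying Frankl's conjecture. arXiv:1702.05947, 2017.
\bibitem{PulajWood} J. Pulaj and K. Wood. Local configurations in union-closed families. arXiv:2301.01331, 2023.
\bibitem{Reimer} D. Reimer. An average set size theorem. \emph{Combin. Probab. Comput.}, 12:89--93, 2003.
\bibitem{Sawin} W. Sawin. An improved lower bound for the union-closed set conjecture. arXiv:2211.11504, 2022.
\bibitem{12case} B. Vu\v{c}kovi\'c and M. \v{Z}ivkovi\'c. The 12-element case of Frankl's conjecture. \emph{IPSI BgD Transactions on Internet Research}, 13:65--71, 2017.
\bibitem{Wang} Y. Wang. The weighted union-set conjecture is false. arXiv:2609.25101, 2026.
\bibitem{Yu} L. Yu. Dimension-free bounds for the union-closed sets conjecture. \emph{Entropy}, 25:767, 2023.
\bibitem{Zargar} M. Zargar. The union-closed sets conjecture for non-uniform distributions. arXiv:2305.19338, 2023.
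\end{thebibliography}

\appendix
\section{Appendix}
\begin{proof}[Proof of Proposition~\ref{cuts}]
Write $\phi=\phi_{1/3}$, and for $r\in(0,1/3]$ put
\[
D(r)=\phi'(r)=\ln\frac{1-r}{2r},\qquad f(r)=r(1-r)D(r),\qquad\psi(r)=\phi(r)-f(r).
\]
Then $D\geq0$ and $D'(r)=-1/(r(1-r))$. Since $\phi(r)=-\ln(1-r)+rD(r)$, we have
\[
\psi(r)=-\ln(1-r)+r^2D(r)\geq r,\qquad\psi'(r)=1+2rD(r).
\]
As $\phi$ increases on $(0,1/3]$,
\[
L_{1/3}(s,r)=\max\{f(r),\ \phi(s)-\psi(r)\}.
\]
We check the three inequalities for each of these two expressions.

\medskip\noindent\emph{The expression $f(r)$.} We have $f'(r)=(1-2r)D(r)-1$ and
\[
f''(r)=-2D(r)-\frac{1-2r}{r(1-r)}<0 .
\]
So $f$ lies below its tangent at any $r_0\in(0,1/3]$:
\[
f(r)\leq r_0+r_0^2D(r_0)-\big(1-(1-2r_0)D(r_0)\big)\,r .
\]
At $r_0=1/3$ this reads $f(r)\leq1/3-r$, which gives the bounds in \eqref{cut1} and \eqref{cut2}. At $r_0=2/7$ we have $D(r_0)=\ln(5/4)$, and
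\[
\tfrac27+\tfrac4{49}\ln\tfrac54=0.3039\ldots<0.304,\qquad1-\tfrac37\ln\tfrac54=0.9043\ldots>0.904 .
\]
This gives the bound in \eqref{cut3}.

\medskip\noindent\emph{The expression $\phi(s)-\psi(r)$ in \eqref{cut2} and \eqref{cut3}.} For every real $\theta$ we have $h(s)+\theta s\leq\ln(1+e^\theta)$. Taking $\theta=-\alpha-\ln2$ and using $\psi(r)\geq r$, we obtain
\[
\phi(s)-\psi(r)\leq\ln\big(1+e^{-\alpha}/2\big)+\alpha s-r .
\]
For $\alpha=0.235$ the logarithm is $0.3330\ldots<1/3$. For $\alpha=0.342$ it is $0.3039\ldots<0.304$. Both bounds follow.

\medskip\noindent\emph{The expression $\phi(s)-\psi(r)$ in \eqref{cut1}.} We have $\phi(s)\leq\phi(1/3)=\psi(1/3)=\ln(3/2)$. So it suffices to show that $k(r)=\psi(r)-1.235\,r$ attains its minimum over $(0,1/3]$ at $r=1/3$, where
\[
k(1/3)=\ln\tfrac32-\tfrac{1.235}3<-0.0062 .
\]
For $r\leq1/16$ we have $D(r)\geq\ln7.5>2$ and $-\ln(1-r)\geq r+r^2/2$. Hence
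\[
k(r)\geq2.5\,r^2-0.235\,r\geq-\frac{0.235^2}{10}>-0.0056>k(1/3).
\]
The derivative $k'(r)=2rD(r)-0.235$ is concave, because
\[
(rD(r))''=-\frac1{r(1-r)^2}<0,
\]
and $k'(1/16)>0.25-0.235>0$. So on $[1/16,1/3]$ the function $k$ first increases and then decreases, and its minimum there is at an endpoint. Since $k(1/16)>k(1/3)$, the minimum is at $r=1/3$.
\end{proof}

\end{document}
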